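\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\LX}{LM_{p\theta}(u)}
\newcommand{\LY}{LM_{q\sigma}(v)}
\newcommand{\GX}{GM_{p\theta}(u)}
\newcommand{\GY}{GM_{q\sigma}(v)}

\begin{document}

\title[Classical operators on Morrey-type spaces]
{Necessary and sufficient conditions for the classical operators on Morrey-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


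\begin{abstract}
We characterize the pairs of weights for which the Hardy-Littlewood and fractional maximal operators, the Riesz potentials and the genuine Calder\'on-Zygmund operators map one local Morrey-type space into another. The four exponents are arbitrary and the weights need no regularity. This solves a problem of Burenkov. The proof splits each operator into a local part and a Calder\'on-type part, and shows that the second one controls the first. We also characterize the boundedness between global Morrey-type spaces with inner exponents $1<p\le\infty$ and $0<q<\infty$, under a doubling assumption if $q$ exceeds the Sobolev exponent. For power weights this gives the sharp form of Adams' theorem in this scale of spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Morrey-type spaces measure the growth of the $L^p$ norm of a function over concentric balls by a weighted Lebesgue norm in the radius. Given $0<p,\theta\le\infty$ and a nonnegative measurable function $u$ on $(0,\infty)$, the local space $\LX$ and the global space $\GX$ are defined on $\rn$ by the finiteness of
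\begin{equation*}
\|f\|_{\LX}:=\big\|u(r)\|f\|_{L^p(B(0,r))}\big\|_{L^\theta(0,\infty)},\qquad
\|f\|_{\GX}:=\sup_{x\in\rn}\|f(x+\cdot)\|_{\LX}.
\end{equation*}
For $\theta=\infty$ these are the generalized Morrey spaces, and $u(r)=r^{-\lambda}$ gives the classical ones.

Let $T$ be the fractional maximal operator $M_\alpha$ (the Hardy-Littlewood operator $M$ if $\alpha=0$), the Riesz potential $I_\alpha$, or a singular integral (with $\alpha=0$). The problem is to find, for all values of the exponents, necessary and sufficient conditions on $u$ and $v$ for the boundedness of
\begin{equation}\label{problem}
T:\LX\to\LY\qquad\text{and}\qquad T:\GX\to\GY .
\end{equation}
It has been studied by Burenkov and his collaborators since \cite{BG04}, and is left open in the surveys \cite{Bu12,Bu13}. An important role is played by the numbers
\begin{equation*}
\beta=\alpha-\frac np,\qquad \gamma=\alpha-\frac np+\frac nq .
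\end{equation*}
Sufficient conditions are known in great generality. For the local spaces they were shown to be necessary in the Sobolev case $\gamma=0$, if $\theta\le\sigma$ for the maximal operators (\cite{BG04,BGG07,BGGM10}), and if $\theta\le\min(1,\sigma)$ for Riesz potentials and singular integrals (\cite{BG09,BGGM11,BGST10}). Some further cases are known for extreme values of the exponents or for weights with extra regularity, and \cite{BGo14} settles the case of $M$ acting on a Lebesgue space. As far as we know, the general case has remained open for each of these operators. For recent work on the spaces and their embeddings see \cite{GU19,GSU26}.

Our starting point is an idea of Duoandikoetxea and Rosenthal. In \cite{DR21} they study Morrey spaces with $\theta=\infty$ and a weight inside the $L^p$ norm. They write $M$ as the sum of a local operator, for which the Lebesgue theory suffices, and an operator built on balls centered at the origin. The latter, like the Calder\'on operator, is essentially constant on balls far from the origin, and is governed by a Muckenhoupt-type condition involving the K\"othe dual. They treat singular and fractional integrals in the same way in \cite{DR22}. We carry this decomposition over to \eqref{problem} and add two facts. First, in a local Morrey-type space the Calder\'on-type part controls the local part, however irregular the weights are, because moving mass away from the origin does not increase the norm. Second, the Calder\'on-type part is equivalent to a diagonal operator between block sequence spaces, and the norm of such an operator can be computed.

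Section \ref{prelim} contains the decomposition and the lemmas on sequences. In Section \ref{local} we solve the problem for the local spaces, for all $0<p,q,\theta,\sigma\le\infty$ (Theorem \ref{thmlocal}). The main condition is the finiteness of an explicit mixed norm of the sequence
\begin{equation*}
d_k=2^{k\beta}\,\frac{\|r^{n/q}v(r)\|_{L^\sigma(0,2^k)}}{\|u\|_{L^\theta(2^k,\infty)}},\qquad k\in\Z,
\end{equation*}
taken over the level sets of the numerator and of the denominator. We obtain the operator norm up to constants independent of the weights.

In Section \ref{global} we turn to the global spaces, with $1<p\le\infty$, $0<q<\infty$ and arbitrary $\theta,\sigma$ (Theorem \ref{thmglobal}). Here $\gamma$ can be negative, as in Adams' theorem \cite{Ad75}, and the mixed norms become Orlicz-type norms. For $\gamma\ge0$ the weights are arbitrary. For $\gamma<0$ we assume that the tail of one of them is doubling, which is no restriction if $\theta$ or $\sigma$ is infinite. We do not treat the remaining global cases, namely $p\le1$, $q=\infty$, and $\gamma<0$ without doubling.

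Section \ref{relation} gives some consequences. For $1<p<n/\alpha$ we find exactly for which exponents a single Muckenhoupt-type condition decides the local problem. We compare the local and the global problems, and we work out power and logarithmic weights. In the Adams range a new restriction appears on $\theta$ and $\sigma$, stronger than $\theta\le\sigma$ (Proposition \ref{adams}).

\subsection*{Notation}
\begin{itemize}
\item $B_k=B(0,2^k)$, $A_k=B_k\setminus B_{k-1}$ and $A_k^*=A_{k-1}\cup A_k\cup A_{k+1}$;
\item sequences are nonnegative, and $\|x_k\|_{\rho;\,k\in E}$ is the $\ell^\rho$ quasinorm over $E$; the range of the index is omitted if it is $\Z$;
\item $1/p'=1-1/p$, and the exponent $\rho\to\kappa$ is defined by $1/(\rho\to\kappa)=\max(0,1/\kappa-1/\rho)$; we put $0\cdot\infty=0/0=0$ and $t/0=\infty$ for $t>0$;
\item unless otherwise indicated, the constants in $\lesssim$ and $\sim$ depend only on $n$, the exponents and the structural constants of $T$.
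\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results and the discrete form of the spaces}\label{prelim}

We always assume that $u$ and $v$ do not vanish almost everywhere and that
\begin{equation*}
U(t)=\|u\|_{L^\theta(t,\infty)}\qquad\text{and}\qquad V(t)=\|v\|_{L^\sigma(t,\infty)}
\end{equation*}
are finite for all $t>0$. (If $U(t)=\infty$, every function in $\LX$ vanishes on $B(0,t)$.) We also use
\begin{equation*}
W(t)=\|r^{n/q}v(r)\|_{L^\sigma(0,t)}\qquad\text{and}\qquad Z(t)=\|r^{\gamma}v(r)\|_{L^\sigma(t,\infty)} .
\end{equation*}
Each of these two functions is either finite everywhere or infinite everywhere. We write $U_k=U(2^k)$, and likewise $V_k$, $W_k$, $Z_k$.

For $\varepsilon>0$ and $0<\rho,\kappa\le\infty$ we have
\begin{equation}\label{geom}
\big\|\,\|2^{-\varepsilon|k-j|}x_k\|_{\rho;\,k\in\Z}\big\|_{\kappa;\,j\in\Z}\lesssim\|x_k\|_\kappa,
\end{equation}
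with a constant that also depends on $\varepsilon$. Indeed, the inner norm is at most a constant times $\sup_k2^{-\varepsilon|k-j|/2}x_k$. We bound this supremum by the $\ell^\kappa$ norm and change the order of summation.

\subsection{The operators}
Throughout the paper $T$ is one of the following operators. To each of them we attach two parameters $\alpha$ and $s$.
\begin{itemize}
\item $M_\alpha f(x)=\sup_{r>0}r^{\alpha-n}\int_{B(x,r)}|f|$, with $0\le\alpha<n$ and $s=\infty$.
\item $I_\alpha f(x)=\int_{\rn}|x-y|^{\alpha-n}f(y)\,dy$, with $0<\alpha<n$ and $s=1$.
\item A genuine Calder\'on-Zygmund operator, with $\alpha=0$ and $s=1$.
\end{itemize}
A Calder\'on-Zygmund operator is a bounded linear operator on $L^2$ whose kernel $K$ satisfies the standard size and H\"older estimates. Following \cite{BGST10}, we call it genuine if $K(x,y)\gtrsim|x-y|^{-n}$ whenever $y-x$ lies in some fixed cone $\Gamma=\{z: z\cdot e>c|z|\}$, where $|e|=1$ and $0<c<1$. The Hilbert and Riesz transforms are genuine. For $M_\alpha$ and $I_\alpha$ we fix any such cone. The three classes are invariant under conjugation by translations, with the same constants.

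When $s=1$, $Tf$ is defined in the usual way for locally integrable $f$ such that $\int_{|y|>1}|f(y)||y|^{\alpha-n}dy<\infty$. Our sufficient conditions imply that all the functions of the domain have these properties. Our proofs of necessity use only bounded functions with compact support.

We say that $(p,q)$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item $p\ge1$ and $\gamma>0$;
\item $p>1$, $\gamma=0$, and either $q<\infty$ or $T=M_\alpha$.
\end{itemize}
For an admissible pair and $f$ supported in $B_k$ we have
\begin{equation}\label{lebesgue}
\|Tf\|_{L^q(B_k)}\lesssim2^{k\gamma}\|f\|_{L^p}.
\end{equation}
This is classical. For $\alpha=0$ it follows from the strong and weak Lebesgue bounds for $T$ and the inequalities of H\"older and Kolmogorov. For $\alpha>0$ it follows from $M_\alpha f\le I_\alpha|f|$ and the inequalities of H\"older, Young and Hardy-Littlewood-Sobolev.

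\subsection{The local part and the Calder\'on-type part}
To a function $f$ we associate the sequence $a(f)=(\|f\|_{L^p(A_k)})_{k\in\Z}$. To a finitely supported sequence $a$ we associate the function
\begin{equation*}
f_a=\sum_k a_k\,|A_{k+3}\cap\Gamma|^{-1/p}\chi_{A_{k+3}\cap\Gamma}.
\end{equation*}
The mass $a_k$ has been moved three annuli outwards. This is what allows us to work with nondoubling weights. We set
\begin{equation*}
S_ia=\|2^{k\beta}a_k\|_{s;\,k>i},\qquad
R_ia=2^{i\beta}\sum_{l\le i}2^{(l-i)n/p'}a_l+S_ia .
\end{equation*}
Part (a) of the next lemma is the decomposition of \cite{DR21,DR22}, written for annuli.

\begin{lemma}\label{decomp}
(a) If $p\ge1$, then $|Tf|\lesssim|T(f\chi_{A_i^*})|+R_ia(f)$ a.e.\ on $A_i$.

(b) If $0<p\le\infty$ and $a$ is finitely supported, then $|Tf_a|\gtrsim R_ia$ a.e.\ on $A_i\cap(-\Gamma)$.
\end{lemma}

\begin{proof}
Let $b_k=2^{k(\alpha-n)}\int_{A_k}|f|$ and define
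\begin{equation*}
C_if=2^{i(\alpha-n)}\int_{B_i}|f|+\|b_k\|_{s;\,k>i}.
\end{equation*}
If $x\in A_i$ and $y\notin A_i^*$, then $|x-y|\ge\max(|x|,|y|)/2$. For $s=1$ the size of the kernel gives $|T(f\chi_{\rn\setminus A_i^*})(x)|\lesssim C_if$. For $M_\alpha$ only radii $r\ge|x|/2$ matter. Such a ball $B(x,r)$ lies in some $B_l$ with $l\ge i$ and $2^l\sim r$, and
\begin{equation*}
2^{l(\alpha-n)}\int_{B_l}|f|\le2^{i(\alpha-n)}\int_{B_i}|f|+\sum_{i<k\le l}2^{(l-k)(\alpha-n)}b_k\lesssim C_if .
\end{equation*}
H\"older's inequality gives $C_if\lesssim R_ia(f)$, and (a) follows.

Let now $f=f_a$ and $x\in A_i\cap(-\Gamma)$. For $y\in\Gamma$ we have $y-x\in\Gamma$ and $|x-y|\le2\max(|x|,|y|)$. Hence $|Tf(x)|\gtrsim C_if$ if $s=1$. The same holds for $M_\alpha$, because $B_k\subset B(x,2^{k+1})$ for $k\ge i$. Finally, $\int_{A_{k+3}}f_a\sim2^{kn/p'}a_k$. So $C_if_a\sim R_ia$, since the shift only moves three terms from one summand to the other.
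\end{proof}

For $i\le j+1$ we have
$2^{in/q}S_ia\le\|2^{(i-k)n/q}\,2^{k\gamma}a_k\|_{s;\,i<k\le j}+2^{in/q}S_ja$.
Using \eqref{geom} when $q<\infty$, we obtain
\begin{equation}\label{sumS}
\|2^{in/q}S_ia\|_{q;\,i\le j+1}\lesssim\|2^{k\gamma}a_k\|_{\bar q;\,k\le j}+2^{jn/q}S_ja,
\end{equation}
where $\bar q=q$ if $q<\infty$, and $\bar q=s$ if $q=\infty$.

\subsection{Discretization and blocks}
Let $u_j=\|u\|_{L^\theta(2^j,2^{j+1})}$ and $v_j=\|v\|_{L^\sigma(2^j,2^{j+1})}$. Clearly,
\begin{equation}\label{discY}
\big\|v_j\|h\|_{L^q(B_j)}\big\|_\sigma\le\|h\|_{\LY}\le\big\|v_j\|h\|_{L^q(B_{j+1})}\big\|_\sigma .
\end{equation}
We define two functionals on sequences,
\begin{equation*}
\|a\|_*=\big\|u_j\|a_k\|_{p;\,k\le j}\big\|_\theta,\qquad Q(a)=\|2^{jn/q}v_jS_ja\|_\sigma .
\end{equation*}
The analogue of \eqref{discY} for $\LX$ gives
\begin{equation}\label{discX}
\|a(f)\|_*\le\|f\|_{\LX}\qquad\text{and}\qquad\|f_a\|_{\LX}\le\|a\|_* .
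\end{equation}
If $p>1$ and $0<\varepsilon\le n/p'$, the sequence $a^\varepsilon_i=\sum_{l\le i}2^{(l-i)\varepsilon}a_l$ majorizes $a$ and satisfies
\begin{equation}\label{smear}
a^\varepsilon_i\le2^{(j-i)\varepsilon}a^\varepsilon_j\ \ (i\le j),\qquad
R_ia\lesssim S_ia^\varepsilon,\qquad\|a^\varepsilon\|_*\lesssim\|a\|_* .
\end{equation}
The first property is obvious and implies the second. The third is \eqref{geom} applied to $a\chi_{(-\infty,j]}$.

For a monotone sequence $Y$ with values in $[0,\infty]$, let $\cP(Y)$ be the family of the nonempty sets among
\begin{equation*}
\{k: 2^m<Y_k\le2^{m+1}\}\ \ (m\in\Z),\qquad\{k:Y_k=0\},\qquad\{k:Y_k=\infty\}.
\end{equation*}
It is a partition of $\Z$ into intervals. For any such partition $\cI$ we write
\begin{equation*}
\|x_k\|_{\cI,\rho,\kappa}=\big\|\,\|x_k\|_{\rho;\,k\in I}\big\|_{\kappa;\,I\in\cI}.
\end{equation*}
The following lemma is a version of the blocking technique of Grosse-Erdmann \cite{GE98}.

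\begin{lemma}\label{block}
Let $0<\rho,\kappa\le\infty$, $0\le y_j<\infty$ and $Y_k=\|y_j\|_{\kappa;\,j\ge k}$.

(a) Let $Y$ be finite and $g$ nondecreasing, and put $g^{[m]}=\sup\{g_j:Y_j>2^m\}$, with $\sup\emptyset=0$. Then $\|y_jg_j\|_\kappa\sim\|2^mg^{[m]}\|_\kappa$. If moreover $Y_k\le CY_{k+1}$ for all $k$, then $\|y_jg_{j+1}\|_\kappa\lesssim\|y_jg_j\|_\kappa$, with a constant depending on $C$.

(b) For every sequence $b$ we have $\big\|y_j\|b_k\|_{\rho;\,k\le j}\big\|_\kappa\sim\|Y_kb_k\|_{\cP(Y),\rho,\kappa}$.
\end{lemma}

\begin{proof}
(a) If $\kappa=\infty$, both sides are comparable to $\sup_jY_jg_j$. Let $\kappa<\infty$ and put $\zeta(t)=\sup\{Y_j:g_j>t\}$. Then $\sum_{g_j>t}y_j^\kappa=\zeta(t)^\kappa$, and $g^{[m]}>t$ if and only if $2^m<\zeta(t)$. Hence
\begin{equation*}
\sum_j(y_jg_j)^\kappa=\int_0^\infty\zeta(t)^\kappa\,d(t^\kappa)\sim\int_0^\infty\sum_{2^m<\zeta(t)}2^{m\kappa}\,d(t^\kappa)=\sum_m(2^mg^{[m]})^\kappa .
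\end{equation*}
For the last assertion, observe that $\sup\{g_{j+1}:Y_j>2^m\}\le g^{[m-l]}$ if $2^l\ge C$.

(b) If $Y$ is not finite, then $Y\equiv\infty$ and both sides are infinite unless $b=0$. Otherwise we apply (a) to $g_j=\|b_k\|_{\rho;\,k\le j}$. Let $c_l=2^l\|b_k\|_{\rho;\,2^l<Y_k\le2^{l+1}}$. Then $2^mg^{[m]}=\|2^{m-l}c_l\|_{\rho;\,l\ge m}$, and by \eqref{geom} the $\ell^\kappa$ norm of this sequence is comparable to $\|c_l\|_\kappa$.
\end{proof}

We apply (b) to $\|a\|_*$, and also to $Q(a)$ after reversing the order of $\Z$. The result is
\begin{equation}\label{blocked}
\|a\|_*\sim\|U_ka_k\|_{\cP(U),p,\theta},\qquad Q(a)\sim\|2^{k\beta}W_ka_k\|_{\cP(W),s,\sigma}.
\end{equation}

\subsection{Diagonal maps between block spaces}
Let $\cI$ and $\cJ$ be partitions of $\Z$ into intervals. Let $\cI'$ be the family of those $I\in\cI$ which are not contained in any $J\in\cJ$. For a sequence $d$ and $0<\kappa\le\infty$ we define
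\begin{equation}\label{defN}
\begin{split}
N_\kappa(d;\cI,\cJ)={}&\Big\|\,\big\|\,\|d_k\|_{p\to\kappa;\,k\in I\cap J}\big\|_{p\to\sigma;\,J\in\cJ}\Big\|_{\theta\to\sigma;\,I\in\cI'}\\
&+\Big\|\,\big\|\,\|d_k\|_{p\to\kappa;\,k\in I}\big\|_{\theta\to\kappa;\,I\in\cI,\,I\subset J}\Big\|_{\theta\to\sigma;\,J\in\cJ}.
\end{split}
\end{equation}

For the global spaces we need a nonlinear version. Let $F_i:[0,\infty)\to[0,\infty]$, $i\in E$, be countably many nondecreasing functions with $F_i(0)=0$. If $\rho$ and $\kappa$ are finite, we set
\begin{equation*}
\langle F_i\rangle^{\rho,\kappa}_{i\in E}(t)=\inf\Big\{\lambda>0:\ \sum_{i\in E}\ \sup_{0\le\tau\le1}\Big[\Big(\frac{F_i(\tau t)}{\lambda}\Big)^\kappa-\tau^\rho\Big]\le1\Big\}.
\end{equation*}
If $\rho=\infty$ or $\kappa=\infty$, we set $\langle F_i\rangle^{\rho,\kappa}_{i\in E}(t)=\|F_i(t)\|_{\kappa;\,i\in E}$. This Luxemburg-type expression is modelled on the description of multipliers between Orlicz spaces (see \cite{MP89}). It is again a nondecreasing function of $t$ vanishing at $0$, so the operation can be iterated. We define
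\begin{equation}\label{defcalN}
\begin{split}
\mathcal N_\kappa(F;\cI,\cJ)={}&\Big\langle\big\langle\langle F_k\rangle^{p,\kappa}_{k\in I\cap J}\big\rangle^{p,\sigma}_{J\in\cJ}\Big\rangle^{\theta,\sigma}_{I\in\cI'}(1)
+\Big\langle\big\langle\langle F_k\rangle^{p,\kappa}_{k\in I}\big\rangle^{\theta,\kappa}_{I\in\cI,\,I\subset J}\Big\rangle^{\theta,\sigma}_{J\in\cJ}(1).
\end{split}
\end{equation}
Linear multipliers between block spaces were studied in \cite{GE98}. We give a direct proof which covers both cases.

\begin{lemma}\label{diag}
With both suprema taken over the sequences such that $\|x_k\|_{\cI,p,\theta}\le1$,
\begin{equation*}
\sup\|d_kx_k\|_{\cJ,\kappa,\sigma}\sim N_\kappa(d;\cI,\cJ),\qquad
\sup\|F_k(x_k)\|_{\cJ,\kappa,\sigma}\sim\mathcal N_\kappa(F;\cI,\cJ).
\end{equation*}
\end{lemma}

\begin{proof}
We start with a single level of summation. Let
\begin{equation*}
H(t)=\sup\big\{\|F_i(t_i)\|_{\kappa;\,i\in E}:\ \|t_i\|_{\rho;\,i\in E}\le t\big\}.
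\end{equation*}
If $F_i(t)=d_it$, then $H(t)=t\|d_i\|_{\rho\to\kappa;\,i\in E}$ by H\"older's inequality and its converse. We claim that in general $H(t)\sim\langle F_i\rangle^{\rho,\kappa}_{i\in E}(t)$. There is equality if $\rho$ or $\kappa$ is infinite, so let both be finite.

If $\lambda$ belongs to the set in the infimum and $\|t_i\|_{\rho;\,i\in E}\le t$, then $\sum_i(F_i(t_i)/\lambda)^\kappa\le2$. Thus $H(t)\le2^{1/\kappa}\lambda$. Conversely, take finitely many $\tau_i\in[0,1]$. Starting from singletons, we merge two groups of indices whenever the sum of $\tau_i^\rho$ over each of them is at most $1/2$. We end with at most $1+2\sum_i\tau_i^\rho$ groups, each with sum at most $1$. Therefore
\begin{equation*}
\sum_iF_i(\tau_it)^\kappa\le\Big(1+2\sum_i\tau_i^\rho\Big)H(t)^\kappa .
\end{equation*}
So every $\lambda>2^{1/\kappa}H(t)$ belongs to that set, and the claim is proved.

Each supremum in the statement is comparable to the sum of two suprema, one over sequences supported in the union of the intervals of $\cI'$, and one over sequences supported in its complement. An interval $J$ meets at most two intervals of $\cI'$, since each of them contains an endpoint of $J$. Hence, for sequences $z$ of the first kind,
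\begin{align*}
\|z_k\|_{\cI,p,\theta}&=\big\|\,\|\,\|z_k\|_{p;\,k\in I\cap J}\|_{p;\,J\in\cJ}\big\|_{\theta;\,I\in\cI'},\\
\|z_k\|_{\cJ,\kappa,\sigma}&\sim\big\|\,\|\,\|z_k\|_{\kappa;\,k\in I\cap J}\|_{\sigma;\,J\in\cJ}\big\|_{\sigma;\,I\in\cI'}.
\end{align*}
For sequences of the second kind,
\begin{align*}
\|z_k\|_{\cI,p,\theta}&=\big\|\,\|\,\|z_k\|_{p;\,k\in I}\|_{\theta;\,I\subset J}\big\|_{\theta;\,J\in\cJ},\\
\|z_k\|_{\cJ,\kappa,\sigma}&=\big\|\,\|\,\|z_k\|_{\kappa;\,k\in I}\|_{\kappa;\,I\subset J}\big\|_{\sigma;\,J\in\cJ}.
\end{align*}
In each case the two norms are nested in the same order. Three applications of the one-level result give the corresponding term of \eqref{defN} or \eqref{defcalN}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The operators on local Morrey-type spaces}\label{local}

Recall that $d_k=2^{k\beta}W_k/U_k$. We define
\begin{equation*}
\mathcal B=N_s\big(d;\cP(U),\cP(W)\big),\qquad
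\mathcal A=\begin{cases}\displaystyle\Big\|\sup_{k\in I}\frac{Z_k}{U_k}\Big\|_{\theta\to\sigma;\,I\in\cP(U)}&\text{if $\gamma=0$ or $p=1$},\\[2mm] 0&\text{otherwise.}\end{cases}
\end{equation*}

\begin{theorem}\label{thmlocal}
Let $0<p,q,\theta,\sigma\le\infty$. The operator $T$ is bounded from $\LX$ to $\LY$ if and only if $(p,q)$ is admissible and $\mathcal A+\mathcal B<\infty$. In that case its norm is comparable to $\mathcal A+\mathcal B$.
\end{theorem}

Let $e_k$ denote the $k$-th unit sequence. Suppose that $U$ vanishes somewhere. For large $k$ we then have $d_k=\infty$, so that $\mathcal B=\infty$. Also, $f_{e_k}$ has norm zero while $Tf_{e_k}$ does not, so that $T$ is unbounded. We may therefore assume $U>0$. By \eqref{blocked} and Lemma \ref{diag},
\begin{equation}\label{Bsup}
\sup\{Q(a):\|a\|_*\le1\}\sim\mathcal B .
\end{equation}
By monotone convergence, finitely supported sequences suffice in this supremum.

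\subsection{Necessity of the conditions}
Lemma \ref{decomp}(b) gives
\begin{equation}\label{lower}
\|Tf_a\|_{L^q(B_j)}\gtrsim\|2^{in/q}R_ia\|_{q;\,i\le j}.
\end{equation}
Assume that $T$ is bounded, with norm $\|T\|$.

\textit{The exponents.} Choose $t_0$ with $V(t_0)>0$, and a ball $D$ of radius $2^j$ whose closure lies in $B(0,t_0)\setminus\{0\}$. For bounded $f$ supported in $D$,
\begin{equation*}
V(t_0)\|Tf\|_{L^q(D)}\le\|T\|\,U(\operatorname{dist}(0,D))\,\|f\|_{L^p}.
\end{equation*}
We move the center of $D$ to the origin and apply \eqref{lower} to the translated operator. We get $\|2^{in/q}R_ia\|_{q;\,i\le j}\le C\|a_k\|_p$ for all finitely supported $a$ vanishing for $k>j-3$. For $k\le i\le j$ we have
\begin{equation*}
2^{in/q}R_ie_k=2^{i\gamma}2^{(k-i)n/p'}.
\end{equation*}
Let $k\to-\infty$. The term $i=j$ shows that $p\ge1$, and the term $i=k$ that $\gamma\ge0$. The case $p=1$, $\gamma=0$ is impossible, since then $q=n/(n-\alpha)<\infty$ and all these terms equal $1$. Finally, if $\gamma=0$, $q=\infty$ and $s=1$, then $\beta=0$ and we get $\sum_ka_k\le C\|a_k\|_p$, which is false for $p>1$. Thus $(p,q)$ is admissible.

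\textit{The condition on $\mathcal B$.} The right-hand side of \eqref{lower} is at least $2^{jn/q}S_ja$. From \eqref{discY} and \eqref{discX} we get $Q(a)\lesssim\|T\|\,\|a\|_*$. Hence $\mathcal B\lesssim\|T\|$ by \eqref{Bsup}.

\textit{The condition on $\mathcal A$.} If $\gamma=0$, then $2^{in/q}R_ia\ge a_i$. If $p=1$, then $2^{jn/q}R_ja\ge2^{j\gamma}\sum_{l\le j}a_l$. Let $z_j=\|r^\gamma v(r)\|_{L^\sigma(2^j,2^{j+1})}\sim2^{j\gamma}v_j$. In both cases \eqref{lower} yields
\begin{equation}\label{lowerA}
\big\|z_j\sup_{k\le j}a_k\big\|_\sigma\lesssim\|T\|\,\|a\|_* .
\end{equation}
Write $I_m=\{k:2^m<U_k\le2^{m+1}\}$. Choose finitely many nonempty $I_m$, a point $k_m$ in each of them, and numbers $x_m\ge0$, indexed by the chosen $m$, with $\ell^\theta$ norm at most $1$. Put
\begin{equation*}
a_{k_m}=2^{-m}\sup_l2^{-|l-m|/2}x_l,
\end{equation*}
and $a_k=0$ for the other $k$. Then $\|a\|_*\lesssim1$ by \eqref{blocked} and \eqref{geom}. Since $a_{k_{m'}}\le2^{-(m'-m)/2}a_{k_m}$ for $m<m'$, we have $\sup_{k\le j}a_k\sim\|a_k\|_{\sigma;\,k\le j}$. Changing the order of summation, we see that the left-hand side of \eqref{lowerA} is comparable to $\|Z_ka_k\|_\sigma$. Moreover, $Z_{k_m}a_{k_m}\ge x_mZ_{k_m}/U_{k_m}$. The supremum over all our choices gives $\mathcal A\lesssim\|T\|$.

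\subsection{Sufficiency of the conditions}
Let $f\in\LX$, $a=a(f)$ and $g_j=\|a_k\|_{p;\,k\le j}$. Since $U>0$, $f$ is locally in $L^p$. By \eqref{Bsup}, $Q(a)$ is finite, and hence so is $S_ja$ for some $j$. Thus $Tf$ is defined.

By \eqref{lebesgue}, the local part satisfies
\begin{equation*}
\|T(f\chi_{A_i^*})\|_{L^q(A_i)}\lesssim2^{i\gamma}(a_{i-1}+a_i+a_{i+1})\lesssim2^{in/q}R_ia .
\end{equation*}
So it is absorbed by the other term of Lemma \ref{decomp}(a), and
\begin{equation}\label{upper}
\|Tf\|_{L^q(B_{j+1})}\lesssim\|2^{in/q}R_ia\|_{q;\,i\le j+1}.
\end{equation}

\textit{Case $p>1$ and $\gamma>0$.} Let $b=a^\varepsilon$ with $\varepsilon=\min(\gamma,n/p')/2$. By \eqref{upper}, \eqref{smear} and \eqref{sumS},
\begin{equation*}
\|Tf\|_{L^q(B_{j+1})}\lesssim\|2^{k\gamma}b_k\|_{\bar q;\,k\le j}+2^{jn/q}S_jb .
\end{equation*}
For $k\le j$ we have $2^{k\gamma}b_k\le2^{(k-j-1)(\gamma-\varepsilon)}2^{(j+1)\gamma}b_{j+1}$. Hence the first term is bounded by a constant times the second. It follows that
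\begin{equation*}
\|Tf\|_{\LY}\lesssim Q(b)\lesssim\mathcal B\,\|b\|_*\lesssim\mathcal B\,\|f\|_{\LX}.
\end{equation*}

\textit{Case $p=1$ or $\gamma=0$.} Here we have
\begin{equation*}
\Big\|2^{i\gamma}\sum_{l\le i}2^{(l-i)n/p'}a_l\Big\|_{q;\,i\le j+1}+\|2^{k\gamma}a_k\|_{\bar q;\,k\le j}\lesssim2^{j\gamma}g_{j+1}.
\end{equation*}
Indeed, if $p=1$, the inner sum is $g_i$ and $\gamma>0$. If $\gamma=0$, then $p>1$ and $\bar q=q\ge p$, and we use \eqref{geom}. Since $2^{j\gamma}a_{j+1}\lesssim2^{jn/q}S_ja$, from \eqref{upper} and \eqref{sumS} we get
\begin{equation*}
\|Tf\|_{L^q(B_{j+1})}\lesssim2^{j\gamma}g_j+2^{jn/q}S_ja .
\end{equation*}
Therefore $\|Tf\|_{\LY}\lesssim\|z_jg_j\|_\sigma+Q(a)$, and $Q(a)\lesssim\mathcal B\|a\|_*$. For the other term let $g^{[m]}=\sup\{g_j:U_j>2^m\}$. Then
\begin{equation*}
\|z_jg_j\|_{\sigma;\,j\in I_m}\le g^{[m]}\sup_{k\in I_m}Z_k\le2^{m+1}g^{[m]}\sup_{k\in I_m}\frac{Z_k}{U_k}.
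\end{equation*}
H\"older's inequality and Lemma \ref{block}(a) give $\|z_jg_j\|_\sigma\lesssim\mathcal A\,\|2^mg^{[m]}\|_\theta\sim\mathcal A\,\|a\|_*$. This completes the proof of Theorem \ref{thmlocal}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The operators on global Morrey-type spaces}\label{global}

In this section $1<p\le\infty$ and $0<q<\infty$. We put
\begin{equation*}
\mu_k=\big\|u(r)\min(1,2^{-k}r)^{n/p}\big\|_{L^\theta(0,\infty)}^{-1},
\end{equation*}
so that $\mu_k\le\mu_{k+1}\le2^{n/p}\mu_k$. We assume $\mu_k>0$; otherwise the proof of Lemma \ref{glue}(a) shows that $\GX=\{0\}$. If $\gamma<0$, then $p<q$ and we write $\eta=p/q$. The size of the local part on $A_k$ will be given by
\begin{equation*}
\Phi_k(t)=\begin{cases}2^{k\gamma}\min(t,\mu_k)&\text{if }\gamma\ge0,\\
\min(t,\mu_k)^\eta\,\sup_{i\le k}2^{i\gamma}\min(t,\mu_i)^{1-\eta}&\text{if }\gamma<0.\end{cases}
\end{equation*}
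These functions are nondecreasing, are constant for $t\ge\mu_k$, and satisfy
\begin{equation}\label{phiprop}
\Phi_k(t)\ge2^{k\gamma}\min(t,\mu_k),\qquad\Phi_{k+1}\lesssim\Phi_k,\qquad\Phi_k(Ct)\le C\Phi_k(t)\ \ (C\ge1).
\end{equation}
Finally, let
\begin{equation*}
F_k(t)=V_k\,\Phi_k(t/U_k),\qquad G_k(t)=2^{k\beta}W_k\min(t/U_k,\mu_k).
\end{equation*}
We say that $U$ is doubling if $U(t)\le CU(2t)$ for all $t>0$, and similarly for $V$.

\begin{theorem}\label{thmglobal}
Let $1<p\le\infty$, $0<q<\infty$ and $0<\theta,\sigma\le\infty$. If $\gamma<0$, assume that $U$ or $V$ is doubling. The following are equivalent:
\begin{itemize}
\item[(i)] $T$ is bounded from $\GX$ to $\GY$.
\item[(ii)] $T$ is bounded from $\GX$ to $\LY$.
\item[(iii)] $\mathcal N_q\big(F;\cP(U),\cP(V)\big)+\mathcal N_s\big(G;\cP(U),\cP(W)\big)<\infty$.
\end{itemize}
Both operator norms are comparable to the quantity in (iii). If $\gamma<0$, the constants also depend on the doubling constant.
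\end{theorem}

We first relate the global norm to the annuli.

\begin{lemma}\label{glue}
(a) For all $x$ and $k$ we have $\|f\|_{L^p(B(x,2^k))}\lesssim\mu_k\|f\|_{\GX}$.

(b) If $h_k$ vanishes outside $A_{k+3}$ and $\|h_k\|_{L^p}\lesssim a_k$, then
\begin{equation*}
\Big\|\sum_kh_k\Big\|_{\GX}\lesssim\|a\|_*+\sup_k\|h_k\|_{\GX}.
\end{equation*}
\end{lemma}

\begin{proof}
(a) Let $K_0$ be a closed cube of side $2^{k+1}$ containing the ball. By repeated bisection we find nested closed cubes $K_i$ of side $2^{k+1-i}$ with $\|f\|_{L^p(K_i)}\ge2^{-in/p}\|f\|_{L^p(K_0)}$. Their common point $x_0$ satisfies
\begin{equation*}
\|f\|_{L^p(B(x_0,r))}\gtrsim\min(1,2^{-k}r)^{n/p}\|f\|_{L^p(K_0)}\qquad\text{for all }r>0.
\end{equation*}
We multiply by $u(r)$ and take the $L^\theta$ norm.

(b) Fix $x$. The balls $B(x,r)$ with $r<|x|/2$ are covered by three annuli depending only on $x$. So these radii contribute at most a constant times $\sup_k\|h_k\|_{\GX}$. If $r\ge|x|/2$ and $2^j<r\le2^{j+1}$, then $B(x,r)\subset B_{j+3}$, and the $L^p$ norm of the sum over this ball is at most a constant times $\|a_k\|_{p;\,k\le j}$.
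\end{proof}

The next estimate replaces \eqref{lebesgue}. For $\gamma<0$ it is based on Hedberg's argument \cite{He72}.

\begin{lemma}\label{hedberg}
If $f$ is supported in $B_k$ and $\|f\|_{\GX}\le1$, then $\|Tf\|_{L^q(B_k)}\lesssim\Phi_k(\|f\|_{L^p})$.
\end{lemma}

\begin{proof}
Let $t=\|f\|_{L^p}$. By Lemma \ref{glue}(a), $t\lesssim\mu_k$. If $\gamma\ge0$, the pair $(p,q)$ is admissible and we use \eqref{lebesgue}. Let $\gamma<0$. The average of $|f|$ over $B(x,2^i)$ is bounded by a constant times $Mf(x)$, and also by a constant times $2^{-in/p}\min(t,\mu_i)$. Since $\alpha-(1-\eta)n/p=\gamma$, we get
\begin{equation*}
M_\alpha f(x)\lesssim Mf(x)^\eta\,\sup_{i\in\Z}2^{i\gamma}\min(t,\mu_i)^{1-\eta}.
\end{equation*}
The terms with $i>k$ are controlled by the term $i=k$, because $\gamma<0$ and $t\lesssim\mu_k$. As $\eta q=p>1$, the maximal theorem gives $\|M_\alpha f\|_{L^q(\rn)}\lesssim\Phi_k(t)$.

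It remains to use $\|Tf\|_{L^q(\rn)}\lesssim\|M_\alpha f\|_{L^q(\rn)}$. For $I_\alpha$ and $0<q<\infty$ this is the inequality of Muckenhoupt and Wheeden \cite[Theorem 1]{MW74}. For a Calder\'on-Zygmund operator it follows from the boundedness on $L^q$, since $1<q<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmglobal}]
Let $\mathcal C$ be the set of sequences with $\|a\|_*\le1$ and $a_k\le\mu_k$ for all $k$. For an integer $l$ we define
\begin{equation*}
\Pi_l=\sup_{a\in\mathcal C}\big\|v_j\|\Phi_k(a_k)\|_{q;\,k\le j+l}\big\|_\sigma,\qquad\Sigma=\sup_{a\in\mathcal C}Q(a).
\end{equation*}
Finitely supported sequences suffice in these suprema. By \eqref{phiprop}, replacing $\mathcal C$ with a fixed multiple of it changes them only by constant factors.

If $\|x_k\|_{\cP(U),p,\theta}\le1$, then $\min(x_k/U_k,\mu_k)$ lies in a fixed multiple of $\mathcal C$, by \eqref{blocked}. Conversely, every $a\in\mathcal C$ satisfies $a_k\le\min(x_k/U_k,\mu_k)$ for some $x$ with $\|x_k\|_{\cP(U),p,\theta}\lesssim1$. Indeed, take $x_k=U_ka_k$ where $U_k>0$, and small positive numbers where $U_k=0$. Thus Lemma \ref{block}(b), \eqref{blocked} and Lemma \ref{diag} show that the two terms in (iii) are comparable to $\Pi_0$ and $\Sigma$, respectively.

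Next we compare the $\Pi_l$. We claim that
\begin{equation}\label{shift}
\Pi_2\lesssim\Pi_0+\Sigma\quad\text{if }\gamma\ge0,\qquad\qquad\Pi_{-3}\sim\Pi_0\sim\Pi_2\quad\text{if }\gamma<0.
\end{equation}
The first statement holds because $2^{k\gamma}a_k\lesssim2^{jn/q}S_ja$ for $k=j+1,j+2$. For the second we need $\Pi_{l+1}\lesssim\Pi_l$. If $V$ is doubling, this is the last assertion of Lemma \ref{block}(a). If $U$ is doubling, the same assertion shows that $(a_{k+1})_k$ lies in a fixed multiple of $\mathcal C$ when $a\in\mathcal C$, and we use $\Phi_{k+1}\lesssim\Phi_k$.

\textit{Necessity.} Clearly (i) implies (ii). Assume (ii), with norm $\|T\|$, and let $a\in\mathcal C$ be finitely supported. On any ball of radius $r$, the $k$-th summand of $f_a$ has $L^p$ norm at most a constant times $a_k\min(1,2^{-k}r)^{n/p}$. Hence $\|f_a\|_{\GX}\lesssim1$ by Lemma \ref{glue}(b). From \eqref{lower} we get $\Sigma\lesssim\|T\|$. If $\gamma\ge0$ we also get $\Pi_0\lesssim\|T\|$, since $2^{in/q}R_ia\ge\Phi_i(a_i)$.

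Let $\gamma<0$. Now we spread the mass $a_k$ over many small bumps. For each $k$ with $a_k>0$ choose an integer $i=i(k)\le k$, and put
\begin{equation*}
c_k=\min(a_k,\mu_i),\qquad L=\lfloor(a_k/c_k)^{p/n}\rfloor .
\end{equation*}
Since $1\le a_k/c_k\le\mu_k/\mu_i$, we have $1\le L\le2^{k-i}$. Take a cube inside $A_{k+3}$ with side comparable to $2^k$ and divide it into $L^n$ equal cubes, with centers $x_{k\nu}$. Each of them contains the ball $B(x_{k\nu},\delta_n2^i)$, where $\delta_n>0$ is a dimensional constant. Let $E^\pm_{k\nu}$ be the intersection of this ball with $x_{k\nu}\pm\Gamma$, and define
\begin{equation*}
h_{k\nu}=c_k2^{-in/p}\chi_{E^+_{k\nu}},\qquad h_k=\sum_\nu h_{k\nu}.
\end{equation*}
Then $\|h_k\|_{L^p}\sim L^{n/p}c_k\sim a_k$. A ball of radius $r\le2^k/L$ meets a bounded number of the small cubes. A larger ball meets at most a constant times $L^n\min(1,2^{-k}r)^n$ of them. Hence
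\begin{equation*}
\|h_k\|_{L^p(B(x,r))}\lesssim c_k\min(1,2^{-i}r)^{n/p}+a_k\min(1,2^{-k}r)^{n/p},
\end{equation*}
and $\|h_k\|_{\GX}\lesssim c_k/\mu_i+a_k/\mu_k\le2$. By Lemma \ref{glue}(b), the function $f^\epsilon=\sum_{k,\nu}\epsilon_{k\nu}h_{k\nu}$ satisfies $\|f^\epsilon\|_{\GX}\lesssim1$ for every choice of signs $\epsilon_{k\nu}=\pm1$.

The sets $E^-_{k\nu}$ are pairwise disjoint, and $|Th_{k\nu}|\gtrsim c_k2^{i\beta}$ on $E^-_{k\nu}$. Let $H=\sum_{k,\nu}|Th_{k\nu}|\chi_{E^-_{k\nu}}$. Then
\begin{equation}\label{bumps}
\|H\|_{L^q(A_{k+3})}\gtrsim L^{n/q}c_k2^{i\gamma}\sim a_k^\eta\,2^{i\gamma}\min(a_k,\mu_i)^{1-\eta}.
\end{equation}
We claim that $\|H\|_{\LY}\lesssim\|T\|$. For $M_\alpha$ and $I_\alpha$ we take all the signs positive, and then $H\le Tf^\epsilon$. For a Calder\'on-Zygmund operator let $\delta=\min(1,\sigma)$. If $x\in E^-_{k\nu}$ and the other signs are fixed, at least one value of $\epsilon_{k\nu}$ gives $|Tf^\epsilon(x)|\ge H(x)$. So $H^\delta$ is at most twice the average of $|Tf^\epsilon|^\delta$ over all signs. The claim follows from Minkowski's inequality in $LM_{q/\delta,\sigma/\delta}(v^\delta)$.

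We combine the claim with \eqref{bumps} and \eqref{discY}, and take the supremum over the integers $i(k)$ and over $a$. This gives $\Pi_{-3}\lesssim\|T\|$. By \eqref{shift}, (iii) holds.

\textit{Sufficiency.} Assume (iii) and let $\|f\|_{\GX}\le1$. The hypotheses are invariant under translations, so it is enough to estimate $\|Tf\|_{\LY}$. Let $a=a(f)$ and $b=a^\varepsilon$ with $\varepsilon=n/p'$. By \eqref{discX}, \eqref{smear}, Lemma \ref{glue}(a) and the monotonicity of $\mu_k$, the sequence $b$ lies in a fixed multiple of $\mathcal C$. In particular $Q(a)<\infty$ and $Tf$ is defined.

Since $\|f\|_{L^p(A_i^*)}\lesssim b_{i+1}$, Lemmas \ref{decomp}(a) and \ref{hedberg} and \eqref{smear} give
\begin{equation*}
\|Tf\|_{L^q(A_i)}\lesssim\Phi_{i+1}(b_{i+1})+2^{in/q}S_ib .
\end{equation*}
We sum over $i\le j+1$, using \eqref{sumS} and $2^{k\gamma}b_k\lesssim\Phi_k(b_k)$, and obtain
\begin{equation*}
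\|Tf\|_{L^q(B_{j+1})}\lesssim\|\Phi_k(b_k)\|_{q;\,k\le j+2}+2^{jn/q}S_jb .
\end{equation*}
By \eqref{discY} and \eqref{shift}, $\|Tf\|_{\LY}\lesssim\Pi_2+\Sigma\lesssim\Pi_0+\Sigma$. This proves (i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation with Muckenhoupt-type conditions and with previous results}\label{relation}

\subsection{The case of local spaces}
Let $\psi(t)=\|v(r)\min(r,t)^{n/q}\|_{L^\sigma(0,\infty)}$, which is comparable to the norm of $\chi_{B(0,t)}$ in $\LY$. Consider the condition
\begin{equation}\label{muck}
[u,v]:=\sup_{t>0}\ \psi(t)\,\Big\|\frac{r^\beta}{U(r)}\Big\|_{L^{\theta\to s}((t,\infty),\,dr/r)}<\infty .
\end{equation}
For $s=1$ and $\beta<0$ the second factor plays the role of the norm of $|y|^{\alpha-n}\chi_{\{|y|>t\}}$ in the K\"othe dual of $\LX$ (see \eqref{dual} below). Thus \eqref{muck} is the counterpart of the Muckenhoupt-type conditions of \cite{DR21}.

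\begin{proposition}\label{propmuck}
Let $p>1$ and $\beta<0\le\gamma$. Condition \eqref{muck} is necessary for the boundedness of $T$ from $\LX$ to $\LY$. It is sufficient for all pairs $(u,v)$ if and only if
\begin{equation}\label{range}
\theta\le\sigma\qquad\text{and}\qquad(\gamma=0\ \text{ or }\ p\le\sigma).
\end{equation}
\end{proposition}

\begin{proof}
Here $q<\infty$ and $(p,q)$ is admissible. We may assume $U>0$. Put $\Lambda_j=\|2^{k\beta}/U_k\|_{\theta\to s;\,k\ge j}$. Since $U$ is monotone and $\psi(t)\le\psi(2t)\lesssim\psi(t)$, we have $[u,v]\sim\sup_j\psi(2^j)\Lambda_j$. On a subinterval of any $I\in\cP(U)$ the sequence $2^{k\beta}/U_k$ is comparable to a geometric progression, so all its $\ell^\rho$ norms there are comparable. By \eqref{blocked} and H\"older's inequality with its converse,
\begin{equation}\label{dual}
\sup\{S_{j-1}a:\|a\|_*\le1\}\sim\Lambda_j .
\end{equation}
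Lemma \ref{decomp}(b) gives $|Tf_a|\gtrsim S_{j-1}a$ on $B_j\cap(-\Gamma)$, and therefore $[u,v]\lesssim\|T\|$.

Assume \eqref{range} and \eqref{muck}. The outer norms in $\mathcal B$ are suprema. The exponents of the innermost norms can be changed at will, by the remark on geometric progressions. So the second term of $\mathcal B$ is at most a constant times
\begin{equation*}
\sup_{J\in\cP(W)}\|d_k\|_{\theta\to s;\,k\in J}\lesssim\sup_jW_j\Lambda_j\lesssim[u,v].
\end{equation*}
If $p\le\sigma$, the first term is bounded by a constant times $\sup_kd_k\lesssim[u,v]$. If $\gamma=0$, we bound it by a constant times $\sup_I\|d_k\|_{\sigma;\,k\in I}$, using $(p\to\sigma)\ge\sigma$. In this case $\beta=-n/q$, and Fubini's theorem gives $\|2^{k\beta}W_k\|_{\sigma;\,k\ge j}\lesssim2^{j\beta}\psi(2^j)$. So we again get the bound $[u,v]$. Finally, for $\gamma=0$ we have $Z_k\le2^{k\beta}\psi(2^k)$, whence $\mathcal A\lesssim[u,v]$. By Theorem \ref{thmlocal}, $T$ is bounded.

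Suppose that \eqref{range} fails, and fix $0<\lambda<-\beta$. If $\theta>\sigma$, take $u(r)=r^{-\lambda-1/\theta}$ and $v(r)=r^{-\lambda-\gamma-1/\sigma}$. Then $U(t)\sim t^{-\lambda}$ and $\psi(t)\sim W(t)\sim t^{-\beta-\lambda}$, so \eqref{muck} holds. But $d_k\sim1$ and the intervals of both partitions have bounded length, so $\mathcal B\sim\|d_k\|_{\theta\to\sigma}=\infty$.

If $\gamma>0$ and $p>\sigma$, take $u(r)=r^{-\lambda-1/\theta}\chi_{(1,\infty)}(r)$ and $v(r)=r^{-\gamma-1/\sigma}\chi_{(0,1)}(r)$. Then $U(t)\sim\min(1,t^{-\lambda})$ and $\psi(t)\sim W(t)\sim\min(1,t^{-\beta})$, so \eqref{muck} holds. The negative integers lie in a single interval of $\cP(U)$, they meet infinitely many intervals of $\cP(W)$, and $d_k\sim1$ on them. Since $p\to\sigma$ is finite, $\mathcal B=\infty$.
\end{proof}

If $\gamma=0$, and $T=M_\alpha$ or $\theta\le1$, condition \eqref{muck} reads
\begin{equation*}
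\Big\|v(r)\Big(\frac r{r+t}\Big)^{n/q}\Big\|_{L^\sigma(0,\infty)}\le C\|u\|_{L^\theta(t,\infty)},\qquad t>0 .
\end{equation*}
This is the criterion of \cite{BG04,BGG07,BGGM10,BG09,BGGM11,BGST10}. For Riesz potentials and singular integrals with $\gamma=0$ and $1<\theta\le\sigma$, it has to be replaced by \eqref{muck} with the exponent $\theta'$.

\subsection{The case of global spaces}
The global criterion simplifies if
\begin{equation}\label{regular}
\|r^{n/p}u(r)\|_{L^\theta(0,t)}\le C\,t^{n/p}U(t),\qquad t>0 .
\end{equation}
This implies that $\mu_k\sim1/U_k$ and that $U$ is doubling. In this subsection the constants may depend on $C$.

\begin{remark}
For $\theta=\infty$ condition \eqref{regular} can always be arranged. Indeed, the function $\tilde u(t)=\|u(r)\min(1,r/t)^{n/p}\|_{L^\infty(0,\infty)}$ majorizes $u$ almost everywhere, and by Lemma \ref{glue}(a) it defines the same global space. Since $t^{n/p}\tilde u(t)$ is nondecreasing, $\tilde u$ satisfies \eqref{regular}. The proof of Lemma \ref{glue}(a) works for any positive exponent, so the same applies to $v$ if $\sigma=\infty$ and $\GY\neq\{0\}$. Thus the doubling assumption in Theorem \ref{thmglobal} is no restriction in deciding (i) when $\theta$ or $\sigma$ is infinite.
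\end{remark}

\begin{proposition}\label{propregular}
Let $1<p\le\infty$ and $0<q<\infty$, and assume \eqref{regular}.

(a) If $\gamma\ge0$, then $T$ is bounded from $\GX$ to $\GY$ if and only if it is bounded from $\LX$ to $\LY$.

(b) If $\gamma<0$ and $\sigma=\infty$, then $T$ is bounded from $\GX$ to $\GY$ if and only if $\mathcal B<\infty$ and
\begin{equation*}
\sup_{0<r\le t}\ \frac{r^\gamma\,V(t)}{U(t)^{p/q}\,U(r)^{1-p/q}}<\infty .
\end{equation*}
\end{proposition}

\begin{proof}
If $\|a\|_*\le1$, then $\|a_k\|_{p;\,k\le j}\le1/U_j\sim\mu_j$. So $a$ lies in a fixed multiple of $\mathcal C$. In particular $\Sigma\sim\mathcal B$ and $\|f_a\|_{\GX}\lesssim\|a\|_*$.

(a) The necessity of $\mathcal A+\mathcal B<\infty$ in Theorem \ref{thmlocal} was proved with the functions $f_a$ alone, so it also follows from the global inequality. For the converse we apply Theorem \ref{thmlocal} to the translates of $T$.

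(b) Let $D_j=\sup_{i\le j}2^{i\gamma}U_i^{\eta-1}$. For $a\in\mathcal C$ we have
\begin{equation*}
\|\Phi_k(a_k)\|_{q;\,k\le j}\lesssim D_j\|a_k\|^\eta_{p;\,k\le j}\le D_jU_j^{-\eta}.
\end{equation*}
This bound is attained, up to a constant, by $\mu_je_j\in\mathcal C$. Hence $\Pi_0\sim\sup_jV_jU_j^{-\eta}D_j$. Since $U$ is doubling, this is comparable to the supremum in the statement.
\end{proof}

With $\theta=\sigma=\infty$ this gives an elementary criterion for any two nontrivial generalized Morrey spaces with $p>1$ and $q<\infty$.

\subsection{Power and logarithmic weights}

\begin{proposition}\label{adams}
Let $1<p<\infty$, $0<q<\infty$, $0<\lambda<n/p$ and $0<\nu<n/q$. Let $u(r)=r^{-\lambda-1/\theta}$ and $v(r)=r^{-\nu-1/\sigma}$. Then $T$ is bounded from $\GX$ to $\GY$ if and only if $\nu=\lambda+\gamma$ and one of the following holds:
\begin{itemize}
\item $\gamma\ge0$ and $\theta\le\sigma$;
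\item $\gamma<0$, $\lambda p\le\nu q$ and $\lambda\theta\le\nu\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $1/U_k\sim\mu_k\sim2^{k\lambda}$, $V_k\sim2^{-k\nu}$ and $W_k\sim2^{k(n/q-\nu)}$. The intervals of the three partitions have bounded length. By Lemma \ref{diag}, condition (iii) of Theorem \ref{thmglobal} says that $\|F_k(x_k)\|_\sigma+\|G_k(x_k)\|_\sigma$ is bounded on the unit ball of $\ell^\theta$.

For $0<t\le1$ we have $G_k(t)\sim2^{k(\lambda+\gamma-\nu)}t$. The condition on $G$ is therefore $\nu=\lambda+\gamma$ and $\theta\le\sigma$. If $\gamma\ge0$, then $F_k\sim G_k$. If $\gamma<0$ and $\nu=\lambda+\gamma$, then
\begin{equation*}
F_k(t)\sim t^\eta\sup_{i\le0}2^{i\gamma}\min(t,2^{i\lambda})^{1-\eta}.
\end{equation*}
This is finite if and only if $\gamma+\lambda(1-\eta)\ge0$, that is, $\lambda p\le\nu q$. In that case the supremum is essentially attained when $2^{i\lambda}\sim t$, and $F_k(t)\sim t^{\nu/\lambda}$. The condition on $F$ becomes $\theta\le\sigma\nu/\lambda$, which implies $\theta\le\sigma$.
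\end{proof}

For $\theta=\sigma=\infty$ and $\lambda p=\nu q$ this is the theorem of Adams \cite{Ad75}. At the same endpoint $\lambda p=\nu q$, the exact condition on the outer exponents is $\theta/p\le\sigma/q$.

We finish with an example in which \eqref{regular} fails and the local and global answers differ. Let $T=M$, $1<p=q<\infty$, $\theta=\sigma<\infty$ and $0<\lambda<n/p$. For $b>1/\theta$ put
\begin{equation*}
w_b(r)=r^{-n/p-1/\theta}\Big(\log\frac er\Big)^{-b}\chi_{(0,1)}(r)+r^{-\lambda-1/\theta}\chi_{[1,\infty)}(r),
\end{equation*}
and take $u=w_b$, $v=w_c$ with $b,c>1/\theta$. The indices $k\ge0$ behave as for power weights and give a bounded contribution. For $k<0$,
\begin{equation*}
\frac{V_k}{U_k}\sim|k|^{b-c},\qquad W_k\sim|k|^{1/\theta-c},\qquad d_k\sim|k|^{b-c+1/\theta},\qquad\mu_kU_k\sim|k|^{-1/\theta}.
\end{equation*}
The intervals of $\cP(U)$ and $\cP(V)$ have bounded length. So $\mathcal A+\mathcal B\sim\sup_kd_k$, and $M$ is bounded between the local spaces if and only if $c\ge b+1/\theta$.

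For the global spaces we have
\begin{equation*}
F_k(t)\sim|k|^{b-c}\min(t,|k|^{-1/\theta}),\qquad G_k(t)\sim|k|^{b-c}\min(|k|^{1/\theta}t,1).
\end{equation*}
On the negative integers, $\cP(W)$ defines the same block norm, up to constants, as the partition into the sets $2^l\le|k|<2^{l+1}$. If $c>b$, the block norms of $\sup_tF_k(t)$ and $\sup_tG_k(t)$ over $k<0$ are finite. If $c\le b$, take $x_k=|k|^{-1/\theta}$ for $k=-2^l$, $l\ge0$, and $x_k=0$ otherwise. Then $x\in\ell^\theta$, while the block norm of $G_k(x_k)$ is infinite. Hence $M$ is bounded between the global spaces if and only if $c>b$. In particular, $M$ does not map $GM_{p\theta}(w_b)$ into itself.

\end{document}
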